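# Quantized Kähler–Ricci solitons by local minimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Takahashi proved that a strongly analytically K-polystable Fano manifold carries quantized Kähler–Ricci solitons at all large levels, that they are unique modulo automorphisms, and that they converge weakly to a Kähler–Ricci soliton. We give a short proof by minimizing in a small $L^2$-ball around the soliton. Once the soliton is given, the proof uses only smooth metrics, the leading term of the Bergman function at that one metric, and classical inequalities.

## 1. The theorem

Let $X$ be a Fano manifold of dimension $n$. Let $K\subset\operatorname{Aut}_0(X)$ be a maximal compact subgroup and $T$ the identity component of its centre. Let $\mathfrak t$ be the real vector space of holomorphic vector fields $W$ with $\operatorname{Im}W\in\operatorname{Lie}T$, and write $\sigma_W$ for the time-one flow of $\operatorname{Re}W$. Automorphisms act canonically on $-K_X$.

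A *metric* $\phi$ is a smooth positively curved metric on $-K_X$, in additive notation. Thus $e^{-\phi}$ is a volume form. Put
$$\omega_\phi=\tfrac{i}{2\pi}\partial\bar\partial\phi,\qquad MA(\phi)=\omega_\phi^n/c_1(X)^n,\qquad \mu_\phi=e^{-\phi}\Big/\int_X e^{-\phi}.$$
Gradients, Laplacians and pointwise norms are taken with respect to $(\phi_{i\bar j})$. For $T$-invariant $\phi$ and $W\in\mathfrak t$, set $\theta_W(\phi)=\frac{d}{dt}\big|_{0}\sigma_{tW}^*\phi$. Then
$$\nabla^{1,0}\theta_W(\phi)=W,\qquad \theta_W(\phi+u)=\theta_W(\phi)+Wu\quad\text{for $T$-invariant }u.$$

The soliton vector field $V$ is the minimizer of Tian and Zhu's proper, strictly convex function $\mathcal F(W)=\int e^{\theta_W(\phi)}MA(\phi)$ on $\mathfrak t$, which does not depend on $\phi$ [TZ2]. Let $G=\operatorname{Aut}_0(X,V)$. The pair $(X,V)$ is *strongly analytically K-polystable* if, on metrics invariant under $\operatorname{Im}V$, the modified Ding functional is at least $\delta\inf_{g\in G}J_{\rm Aubin}(g^*\phi)-C$ for some $\delta,C>0$.

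Take $k$ so large that $-kK_X$ is very ample, and let $N=\dim H^0(X,-kK_X)$. Decompose $H^0(X,-kK_X)=\bigoplus_\lambda R_\lambda$, where $W\in\mathfrak t$ acts on $R_\lambda$ by the real number $\lambda(W)$. Then $\sigma_W^*$ acts on $R_\lambda$ by $e^{\lambda(W)/2}$, and $K$ preserves each $R_\lambda$. All bases below consist of weight vectors, with weights $\lambda_1,\dots,\lambda_N$. Put
$$Z_k(W)=\sum_i e^{\lambda_i(W)/k}.$$

**Theorem A** ([T1, Theorem 1.1]). *For large $k$, the function $Z_k$ has a unique minimizer $V_k\in\mathfrak t$, and $V_k\to V$. The quantized modified Futaki invariant $W\mapsto-\operatorname{tr}(We^{V_k/k})$ vanishes on $(\operatorname{Lie}K)^{\mathbb C}$.*

Set $p_\lambda=e^{\lambda(V_k)/k}/Z_k(V_k)$ and $p_i=p_{\lambda_i}$. Since $V_k$ is critical for $Z_k$,
$$\sum_i p_i=1,\qquad \sum_i p_i\lambda_i=0. \tag{1}$$
For a $T$-invariant inner product $H$ with orthonormal basis $(s_i)$, and a $T$-invariant metric $\phi$, define
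$$FS(H)=\frac1k\log\Big(\frac1N\sum_i|s_i|^2\Big),\qquad 
\operatorname{Hilb}(\phi)(s,s)=\frac1{Np_\lambda}\int_X|s|^2e^{-(k+1)\phi}\quad(s\in R_\lambda),$$
with distinct $R_\lambda$ orthogonal. Both maps preserve $K$-invariance. A *quantized soliton attached to $V_k$* is a $T$-invariant $H$ with $\operatorname{Hilb}(FS(H))=H$.

**Theorem B** ([T1, Theorem 1.2]). *Suppose $(X,V)$ is strongly analytically K-polystable. For all large $k$ there is a quantized soliton $H_k$ attached to $V_k$, unique modulo $G$. The $H_k$ can be chosen so that $FS(H_k)\to\phi_*$ in $L^2$, where $\phi_*$ is a Kähler–Ricci soliton with vector field $V$. In particular, $\omega_{FS(H_k)}\to\omega_{\phi_*}$ as currents.*

The case $V=0$ is [T1, Corollary 1.1].

### Previous results

Berman, Boucksom, Guedj and Zeriahi [BBGZ] proved Theorem B when $\operatorname{Aut}(X)$ is discrete. Berman and Witt Nyström [BW] proved it when all higher modified Futaki invariants vanish. I know of two proofs in general.

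* Takahashi's proof [T1] is global. It establishes coercivity of the quantized Ding functional, uniformly in $k$, through two comparison estimates ([BW, Lemma 4.10] and [T1, Lemma 3.5]). It also needs convergence of the quantized energies. It then identifies the limit by weighted pluripotential theory: compactness and semicontinuity for singular metrics of finite energy, and regularity and uniqueness of weak minimizers.
* Ioos [I] obtains the stronger conclusion of smooth convergence. He constructs approximate solutions to all orders from the full Bergman expansion and corrects them by a moment map flow. The flow is controlled by the spectral gap of an equivariant Berezin transform, which rests on off-diagonal Bergman asymptotics.

### What is new

The proof below uses none of this machinery. Its main point is Proposition 2: in an $L^2$-neighbourhood of the soliton, the Ding functional grows quadratically transversally to the automorphisms. This is deduced from the Poincaré inequality. We then minimize the quantized functional, plus a penalty in the automorphism directions, over this neighbourhood. One estimate shows both that the minimizer is interior and that it converges. We do not recover Ioos's smooth convergence, which is not part of Theorem B.

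Several ideas are borrowed, and are proved here in the form needed. The quantized functional is from [BBGZ, BW]. The tangent-line comparison in Step 2 of §6 goes back to [D] and [BBGZ, §7]. Twisting the Bergman function by a flow appears in [ST, I], and the Hessian computation used for uniqueness is in [T2]. The overall scheme follows the local minimizer principle of Kohn and Sternberg [KS], and Proposition 2 is in the spirit of Bianchi and Egnell [BE].

## 2. Results used

Besides the Sobolev and Rellich theorems, we use four known facts. None concerns balanced metrics.

**(F1) The soliton.** If $(X,V)$ is strongly analytically K-polystable, it admits a smooth Kähler–Ricci soliton ([BW, Theorem 3.11], [DR, Theorem 8.1]; see also [CTZ]). The group $G$ is then the complexification of the identity component of the soliton's holomorphic isometry group [TZ1, Appendix].

Maximal compact subgroups of $G$ are conjugate, so we may take the soliton to be $K$-invariant, and $G=K^{\mathbb C}$. This is our only use of the stability hypothesis. Both earlier proofs also take the existence of the soliton as input.

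**(F2) Leading term of the Bergman function** (Tian, Catlin, Zelditch; [MM, Theorem 4.1.1]). Fix a metric $\phi$, and let $(e_i)$ be orthonormal for $\int|s|^2e^{-k\phi}d\mu_\phi$. Then
$$B_k:=\frac1N\sum_i|e_i|^2e^{-k\phi}\longrightarrow \frac{MA(\phi)}{\mu_\phi}\quad\text{in }C^2.$$

**(F3) Poincaré inequality** (from the Bochner formula; [F, §2.4]). For any metric $\phi$ and real $f\in W^{1,2}$,
$$\operatorname{Var}_{\mu_\phi}(f):=\int f^2d\mu_\phi-\Big(\int f\,d\mu_\phi\Big)^2\le\int|\bar\partial f|_\phi^2\,d\mu_\phi .$$
If equality holds, then $f$ is smooth and $\nabla^{1,0}f$ is holomorphic.

**(F4) Hörmander's inequality** [H, Theorem 4.4.5]. If $\psi$ is plurisubharmonic on the unit ball of $\mathbb C^n$, with $\psi<1$ and $\psi(0)=0$, then $\int_{|z|<1/2}e^{-\psi}\le C_n$.

## 3. Proof of Theorem A

Fix a $K$-invariant metric $\phi$, and take $(e_i)$ as in (F2). Since $|\sigma_{W/k}^*e_i|^2=e^{\lambda_i(W)/k}|e_i|^2$, we have
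$$\frac1N\sum_i e^{\lambda_i(W)/k}|e_i|^2e^{-k\phi}
=(B_k\circ\sigma_{W/k})\,e^{k(\sigma_{W/k}^*\phi-\phi)}
\longrightarrow e^{\theta_W(\phi)}\frac{MA(\phi)}{\mu_\phi} \tag{2}$$
in $C^2$, locally uniformly in $W$. Integrating against $\mu_\phi$ gives $Z_k/N\to\mathcal F$ locally uniformly.

The weights span $\mathfrak t^*$ by very ampleness, so $Z_k$ is strictly convex. On any fixed sphere centred at $V$, we have $Z_k>Z_k(V)$ for large $k$. Hence $Z_k$ has a unique minimizer, which lies inside that sphere. Thus $V_k\to V$.

The form $W\mapsto\operatorname{tr}(We^{V_k/k})$ vanishes on $\mathfrak t$ by (1). It vanishes on commutators in $(\operatorname{Lie}K)^{\mathbb C}$ because $V_k$ is central. Together these span $(\operatorname{Lie}K)^{\mathbb C}$ over $\mathbb C$. ∎

## 4. The Ding functional near the soliton

From now on, $\phi_*$ is a $K$-invariant soliton, normalized so that $\mu=e^{-\phi_*}$ has mass one. Write $\|\cdot\|$ for the norm of $L^2(\mu)$ and $Q(f)=\int|\bar\partial f|^2_{\phi_*}d\mu$. Let $Q(\cdot,\cdot)$ be the associated real bilinear form.

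Let $\mathcal P$ be the convex set of $K$-invariant functions $u$ such that $\phi_*+u$ is a metric. A subscript $u$ refers to that metric. Put
$$M(u)=\mathcal F(V)^{-1}e^{\theta_V(\phi_*+u)}MA(\phi_*+u).$$
The soliton equation is $M(0)=\mu$.

The derivative of $M$ at $u$ in a $K$-invariant direction $f$ is $(\Delta_uf+Vf)M(u)$. Integration by parts gives, for real $K$-invariant $f$ and $h$,
$$\frac d{dt}\Big|_0\int h\,M(u+tf)=-\int\langle\bar\partial h,\bar\partial f\rangle_u\,M(u). \tag{3}$$
Taking $h=1$ shows that every $M(u)$ has mass one. The right side of (3) is real, hence symmetric in $f$ and $h$. So there is a functional $E$ on $\mathcal P$ with $dE_u=M(u)$ and $E(0)=0$. Along any smooth path,
$$\frac{d^2}{dt^2}E(u_t)=\int\big(\ddot u_t-|\bar\partial\dot u_t|_{u_t}^2\big)M(u_t). \tag{4}$$
The modified Ding functional is $D=L-E$, where $L(u)=-\log\int e^{-u}d\mu$.

By (4), the functional $J(u)=\int u\,d\mu-E(u)$ is convex along straight lines. It vanishes to first order at $0$, so
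$$J(u)=\int_0^1(1-t)\int_X|\bar\partial u|^2_{tu}\,M(tu)\,dt\ \ge\ \kappa\,Q(u) \tag{5}$$
for a constant $\kappa>0$. The inequality uses two observations.

* The form $|\bar\partial u|^2_{tu}\,\omega_{tu}^n$ equals $\frac{ni}{2\pi}\partial u\wedge\bar\partial u\wedge\omega_{tu}^{n-1}$, and $\omega_{tu}\ge(1-t)\omega_{\phi_*}$.
* We have $\theta_V(\phi_*+tu)\ge\min\theta_V(\phi_*)$. Indeed, at a minimum of $\theta_V(\phi_*+tu)=\theta_V(\phi_*)+tVu$, its gradient $V$ vanishes.

Finally, let $\Pi$ be the $L^2(\mu)$-orthogonal projection onto the finite-dimensional space
$$\mathcal N=\{c+\theta_W(\phi_*):c\in\mathbb R,\ W\in\mathfrak t\}.$$
Every $K$-invariant $f$ giving equality in (F3) for $\phi_*$ lies in $\mathcal N$. Indeed, $\operatorname{Im}\nabla^{1,0}f$ generates holomorphic isometries, so it lies in $\operatorname{Lie}K$ by maximality of $K$. It is central because it is $K$-invariant.

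**Lemma 1.** *If $u_j\in\mathcal P$ and $\|u_j\|\to0$, then $\limsup_j\max_X u_j\le0$, and $|u_j|e^{|u_j|}\to0$ in $L^m$ for every $m<\infty$. In particular, $L(u_j)\to0$.*

*Proof.* Fix $m\ge1$ and $x\in X$. Choose a coordinate ball $B(x,4\delta)$ on which $\omega_{\phi_*}$ has a potential $h$ with $m|h|<\frac1{10}$. The functions $u_j+h$ are plurisubharmonic. For large $j$, the sub-mean value inequality therefore gives $mu_j<\frac14$ on $B(x,7\delta/2)$. As $m$ is arbitrary and $X$ is compact, this proves the first claim.

For large $j$ there is also $x_j\in B(x,\delta/2)$ with $mu_j(x_j)>-\frac14$. Apply (F4), rescaled to $B(x_j,3\delta)$, to
$$\psi=m(u_j+h)-m(u_j+h)(x_j).$$
This bounds $\int_{B(x,\delta)}e^{-mu_j}$ uniformly in $j$. Hence $e^{|u_j|}$ is bounded in every $L^m(X)$, and so is $|u_j|e^{|u_j|}$. The latter tends to $0$ in measure, and therefore in every $L^m$. ∎

**Proposition 2.** *There is $r>0$ such that every $u\in\mathcal P$ with $\|u\|\le r$ satisfies*
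$$u\le1,\qquad L(u)\ge-1,\qquad D(u)+\|\Pi u\|^2\ge r\|u\|^2 .$$

*Proof.* The first two bounds hold for small $r$ by Lemma 1. If the third fails for every $r$, there are $u_j\in\mathcal P$ with $0<t_j:=\|u_j\|\to0$ and
$$D(u_j)+\|\Pi u_j\|^2\le t_j^2/j.$$

The inequalities $-\log y\ge1-y$ and $e^{-x}\le1-x+\frac12x^2+|x|^3e^{|x|}$ give
$$L(u_j)\ge\int u_j\,d\mu-\tfrac12t_j^2-\int u_j^2\cdot|u_j|e^{|u_j|}\,d\mu .$$
Since $W^{1,2}\subset L^\gamma$ for some $\gamma>2$, Hölder's inequality and Lemma 1 show that the last integral is $o(Q(u_j)+t_j^2)$. Therefore
$$J(u_j)+\|\Pi u_j\|^2\le\tfrac12t_j^2+o\big(Q(u_j)+t_j^2\big). \tag{6}$$
By (5), $Q(u_j)=O(t_j^2)$. After passing to a subsequence, $u_j/t_j$ converges in $L^2$ to a $K$-invariant $f\in W^{1,2}$ with $\|f\|=1$.

Let $w$ be smooth and $K$-invariant. Then $t_jw\in\mathcal P$ for large $j$, and convexity of $J$ gives
$$J(u_j)\ge J(t_jw)+\int(u_j-t_jw)\big(\mu-M(t_jw)\big).$$
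Divide by $t_j^2$. The densities of $(\mu-M(t_jw))/t_j$ converge uniformly, so (3) and the equality in (5) yield
$$\liminf_j J(u_j)/t_j^2\ge\tfrac12Q(w)+Q(f-w,w).$$
Letting $w\to f$ in $W^{1,2}$ shows that the left side is at least $\frac12Q(f)$. Now (6) and (F3) give
$$Q(f)+2\|\Pi f\|^2\ \le\ 1\ \le\ Q(f)+\Big(\int f\,d\mu\Big)^2\ \le\ Q(f)+\|\Pi f\|^2 .$$
Thus $\Pi f=0$, and equality holds in (F3). The latter forces $f\in\mathcal N$, so $f=\Pi f=0$. This contradicts $\|f\|=1$. ∎

## 5. The quantized functional, and uniqueness

Let $H_*=\operatorname{Hilb}(\phi_*)$. For $T$-invariant $H$, put
$$u_H=FS(H)-\phi_*,\qquad E_k(H)=-\frac1k\sum_\lambda p_\lambda\log\det H|_{R_\lambda},\qquad D_k(H)=L(u_H)-E_k(H),$$
with determinants taken relative to $H_*$.

Given $T$-invariant $H_0$ and $H_1$, choose an $H_0$-orthonormal basis $(s_i)$ and real numbers $a_i$ such that $(e^{ka_i/2}s_i)$ is $H_1$-orthonormal. The *segment* $H_t$ is defined by declaring $(e^{kta_i/2}s_i)$ orthonormal. Equivalently, $H_t=H_0(A^t\cdot,\cdot)$, where $H_1=H_0(A\cdot,\cdot)$. So the segment is $K$-invariant if its ends are. Along it,
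$$\phi_t:=FS(H_t)=\frac1k\log\Big(\frac1N\sum_ie^{kta_i}|s_i|^2\Big),\qquad \frac d{dt}E_k(H_t)=\sum_ip_ia_i .$$
We record three properties.

**(a) Invariance.** Take $a_i=c+\lambda_i(W)/k$, with $c\in\mathbb R$ and $W\in\mathfrak t$. Then $\phi_1=c+\sigma_W^*\phi_0$, so $L$ increases by $c$. By (1), so does $E_k$. This defines an action of $\mathbb R\times\mathfrak t$ which preserves $D_k$ and $K$-invariance.

**(b) Positivity.** We have
$$\ddot\phi_t-|\bar\partial\dot\phi_t|^2_{\phi_t}\ge0. \tag{7}$$
To see this, note that the complex Hessian of $(x,\tau)\mapsto k\phi_{\tau+\bar\tau}(x)$ is the pullback of the Fubini–Study metric by $(x,\tau)\mapsto[e^{k\tau a_i}s_i(x)]$. Up to a positive constant, the left side of (7) is the Schur complement of the $x$-block of this Hessian. It is therefore a positive multiple of the squared length of the component of $\xi=\sum a_iz_i\,\partial/\partial z_i$ normal to the image of $X$ in $\mathbb P^{N-1}$.

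**(c) Critical points.** Differentiating gives
$$\frac d{dt}\Big|_0D_k(H_t)=\sum_ia_i(q_i-p_i),\qquad q_i=\int\frac{|s_i|^2}{\sum_l|s_l|^2}\,d\mu_{\phi_0}. \tag{8}$$
By definition,
$$p_i\operatorname{Hilb}(\phi_0)(s_i,s_i)=q_i\int e^{-\phi_0}.$$
If $H_0$ is a quantized soliton, summing over $i$ gives $\int e^{-\phi_0}=1$. Then $q_i=p_i$, so (8) vanishes for every segment.

Conversely, suppose that $\int e^{-\phi_0}=1$ and that (8) vanishes for the one segment ending at $H_1=\operatorname{Hilb}(\phi_0)$. For this segment $e^{-ka_i}=q_i/p_i$, so
$$\sum_i(q_i-p_i)\log(q_i/p_i)=0.$$
Every term is nonnegative. Hence $q_i=p_i$ and $H_1=H_0$, so $H_0$ is a quantized soliton.

### Proof of uniqueness

The group $G=K^{\mathbb C}$ commutes with $T$, so it acts on the set of quantized solitons. Let $H_0$ and $H_1$ be two of them. By (c), $\frac d{dt}D_k(H_t)$ vanishes at $t=0$ and $t=1$. On the other hand,
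$$\frac{d^2}{dt^2}D_k(H_t)=\int\ddot\phi_t\,d\mu_{\phi_t}-\operatorname{Var}_{\mu_{\phi_t}}(\dot\phi_t)\ \ge\ \int\big(\ddot\phi_t-|\bar\partial\dot\phi_t|^2_{\phi_t}\big)d\mu_{\phi_t}$$
by (F3). So equality holds everywhere in (7), and $\xi$ is tangent to $X$, embedded by $(s_i)$.

The flow of $\xi$ commutes with that of $V$, since both are diagonal. Thus $\operatorname{diag}(e^{ka_i/2})$ restricts to an element $g\in G$. We have $g^*s_i=b\,e^{ka_i/2}s_i$ for a nowhere vanishing holomorphic function $b$, which must be constant. Since $\int e^{-g^*\phi_0}=1=\int e^{-\phi_1}$, we get $|b|=1$. So $g^*$ carries an $H_0$-orthonormal basis to an $H_1$-orthonormal basis. ∎

## 6. Existence and convergence

Let $(e_i)$ be orthonormal for $\int|s|^2e^{-k\phi_*}d\mu$. Equivalently, $(\sqrt{Np_i}\,e_i)$ is $H_*$-orthonormal. Apply (2) with $\phi=\phi_*$ and $W=V_k\to V$, and use $M(0)=\mu$. This gives
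$$\rho_k:=e^{ku_{H_*}}=\sum_ip_i|e_i|^2e^{-k\phi_*}\longrightarrow1\quad\text{in }C^2 .$$
Hence there are positive numbers $\varepsilon_k\to0$ with
$$u_{H_*}\to0\ \text{ in }C^2,\qquad M(u_{H_*})\le(1+\varepsilon_k)\rho_k\,\mu. \tag{9}$$

With $r$ as in Proposition 2, define
$$\Phi_k(H)=D_k(H)+\|\Pi u_H\|^2,\qquad S_k=\{H\ K\text{-invariant}:\ \|u_H\|\le r,\ \Phi_k(H)\le1\}.$$
Since $E_k(H_*)=0$, (9) gives $\Phi_k(H_*)\to0$, and $H_*\in S_k$ for large $k$. By Proposition 2, every $H\in S_k$ satisfies
$$u_H\le1,\qquad E_k(H)\ge L(u_H)-1\ge-2. \tag{10}$$

**Step 1. $\Phi_k$ attains its minimum on $S_k$.** Given $H\in S_k$, take the segment $H_t$ from $H_*$ to $H$, and write its basis as $s_i=\sqrt{Np_i}\,e_i$. By (10),
$$\sum_ip_ie^{ka_i}=\int e^{ku_H}d\mu\le e^k,\qquad \sum_ip_ia_i=E_k(H)\ge-2 .$$
For fixed $k$, the first inequality bounds the $a_i$ above, and the second then bounds them below. So the closed set $S_k$ is compact. Let $H_k$ minimize $\Phi_k$ on $S_k$, and put $u_k=u_{H_k}$.

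**Step 2. $\|u_k\|\to0$.** For the segment in Step 1, put
$$v=\frac d{dt}\Big|_0u_{H_t}=\rho_k^{-1}\sum_ip_ia_i|e_i|^2e^{-k\phi_*},\qquad\text{so that}\qquad\int v\rho_k\,d\mu=E_k(H).$$
By (7) and (4), both $u_{H_t}$ and $E(u_{H_t})$ are convex in $t$. The first convexity gives $v\le u_H-u_{H_*}\le2$ for large $k$. The second, with (9) and (10), gives
$$\begin{aligned}
E(u_H)-E(u_{H_*})&\ge\int v\,M(u_{H_*})=2-\int(2-v)\,M(u_{H_*})\\
&\ge2-(1+\varepsilon_k)\big(2-E_k(H)\big)\ \ge\ E_k(H)-4\varepsilon_k .
\end{aligned}$$
Take $H=H_k$ and apply Proposition 2:
$$\begin{aligned}
r\|u_k\|^2\le D(u_k)+\|\Pi u_k\|^2&=\Phi_k(H_k)+E_k(H_k)-E(u_k)\\
&\le\Phi_k(H_*)+4\varepsilon_k-E(u_{H_*})\longrightarrow0 .
\end{aligned}$$
For large $k$, both inequalities defining $S_k$ are therefore strict at $H_k$. So $H_k$ is a local minimizer of $\Phi_k$ among all $K$-invariant inner products.

**Step 3. The penalty vanishes.** Move $H_k$ by the action in (a), which leaves $D_k$ unchanged. The penalty becomes $\|\Psi_k(c,W)\|^2$, where
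$$\Psi_k:\mathbb R\times\mathfrak t\to\mathcal N,\qquad \Psi_k(c,W)=\Pi\big(c+\sigma_W^*(\phi_*+u_k)-\phi_*\big).$$
Thus $\|\Psi_k\|^2$ has a local minimum at the origin. It follows that $\Psi_k(0)=\Pi u_k$ is orthogonal to the image of
$$d\Psi_k|_0(c,W)=c+\theta_W(\phi_*)+\Pi(Wu_k).$$
Integrating by parts against a basis of $\mathcal N$ gives $\|\Pi(Wu_k)\|\le C|W|\,\|u_k\|$. So $d\Psi_k|_0$ converges to the surjection $(c,W)\mapsto c+\theta_W(\phi_*)$, and is itself onto $\mathcal N$ for large $k$. Hence $\Pi u_k=0$.

**Conclusion.** The penalty has zero differential at $H_k$, so $H_k$ is a critical point of $D_k$ among $K$-invariant inner products. Rescale $H_k$ by the action in (a), with $W=0$ and $c=-L(u_k)$. It remains critical, and now $\int e^{-FS(H_k)}=1$.

The segment from $H_k$ to $\operatorname{Hilb}(FS(H_k))$ is $K$-invariant. By (c), $H_k$ is therefore a quantized soliton attached to $V_k$. Finally,
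$$FS(H_k)-\phi_*=u_k-L(u_k)\longrightarrow0\quad\text{in }L^2$$
by Step 2 and Lemma 1. Together with the uniqueness proved in §5, this proves Theorem B. ∎

## References

[BBGZ] R. Berman, S. Boucksom, V. Guedj, A. Zeriahi, *A variational approach to complex Monge–Ampère equations*, Publ. Math. IHÉS 117 (2013).

[BE] G. Bianchi, H. Egnell, *A note on the Sobolev inequality*, J. Funct. Anal. 100 (1991).

[BW] R. Berman, D. Witt Nyström, *Complex optimal transport and the pluripotential theory of Kähler–Ricci solitons*, arXiv:1401.8264.

[CTZ] H.-D. Cao, G. Tian, X. Zhu, *Kähler–Ricci solitons on compact complex manifolds with $C_1(M)>0$*, Geom. Funct. Anal. 15 (2005).

[D] S. K. Donaldson, *Scalar curvature and projective embeddings, II*, Q. J. Math. 56 (2005).

[DR] T. Darvas, Y. Rubinstein, *Tian's properness conjectures and Finsler geometry of the space of Kähler metrics*, J. Amer. Math. Soc. 30 (2017).

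[F] A. Futaki, *Kähler–Einstein Metrics and Integral Invariants*, Lecture Notes in Math. 1314, Springer, 1988.

[H] L. Hörmander, *An Introduction to Complex Analysis in Several Variables*, 3rd ed., North-Holland, 1990.

[I] L. Ioos, *Balanced metrics for Kähler–Ricci solitons and quantized Futaki invariants*, J. Funct. Anal. 282 (2022); arXiv:2101.10974.

[KS] R. Kohn, P. Sternberg, *Local minimisers and singular perturbations*, Proc. Roy. Soc. Edinburgh Sect. A 111 (1989).

[MM] X. Ma, G. Marinescu, *Holomorphic Morse Inequalities and Bergman Kernels*, Progr. Math. 254, Birkhäuser, 2007.

[ST] Y. Sano, C. Tipler, *A moment map picture of relative balanced metrics on extremal Kähler manifolds*, J. Geom. Anal. 31 (2021).

[T1] R. Takahashi, *Asymptotic stability for Kähler–Ricci solitons*, Math. Z. 281 (2015); arXiv:1503.05668.

[T2] R. Takahashi, *The Hessian of quantized Ding functionals and its asymptotic behavior*, arXiv:1701.06037.

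[TZ1] G. Tian, X. Zhu, *Uniqueness of Kähler–Ricci solitons*, Acta Math. 184 (2000).

[TZ2] G. Tian, X. Zhu, *A new holomorphic invariant and uniqueness of Kähler–Ricci solitons*, Comment. Math. Helv. 77 (2002).
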